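\documentclass[a4paper,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{ssect}[subsection]{}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{remq}[subsection]{Remark}
\newtheorem{vari}[subsection]{Variant}
\theoremstyle{plain}
\newtheorem{lemm}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{theo}[subsection]{Theorem}
\newtheorem{coro}[subsection]{Corollary}
\numberwithin{equation}{subsection}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\Yb}{\overline{Y}}
\newcommand{\Qlb}{\overline{\Q}_\ell}
\newcommand{\Qpb}{\overline{\Q}_p}
\newcommand{\WD}{\mathrm{WD}}
\newcommand{\ur}{\mathrm{ur}}
\newcommand{\lbd}{\lambda}
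\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\title{On independence of $\ell$, degree by degree,\\ over $p$-adic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\renewcommand{\thefootnote}{}
\footnotetext{Mathematics Subject Classification (2020): 14F20, 14G20, 11G25.}
\footnotetext{Keywords: independence of $\ell$, integrality, Hodge numbers, bad reduction.}}

\begin{abstract}
We prove that the characteristic polynomials of the Weil group on each
cohomology group of a smooth projective variety over a $p$-adic field are
independent of $\ell$, the prime $\ell=p$ included, if the variety has Hodge
level at most one, or if its Hodge numbers are diagonal outside the middle
degree. For other varieties we give a criterion that can be tested at one prime.
Nothing is assumed about the reduction or about algebraic cycles.
\end{abstract}

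\section{Introduction}\label{S1}

Let $K$ be a finite extension of $\Q_p$ with residue field $\F_q$, and let $\Kb$
be an algebraic closure of $K$. Write $G_K=\Gal(\Kb/K)$, $W_K$ for the Weil group
and $I_K$ for the inertia group. Choose $\Phi\in W_K$ above the geometric
Frobenius, and let $n:W_K\to\Z$ be the homomorphism with kernel $I_K$ such that
$n(\Phi)=1$.

Let $X$ be a smooth, projective, geometrically connected $K$-scheme of
dimension~$d$, and put $H^i_\ell=H^i(X_{\Kb},\Q_\ell)$. For $\ell\neq p$ the
eigenvalues of $\Phi$ on $H^i_\ell$ are algebraic integers \cite[0.2]{DE}.
Following Zheng \cite[2.1]{Zhe08}, we call $H^i_\ell$ \emph{$r$-integral} if they
are all divisible by $q^r$. The behaviour of this property under the operations
on sheaves is determined in \cite{Zhe08}, and rigid spaces are treated in
\cite{LZ25}.

These theorems concern one prime at a time. Behind them stands the conjecture of
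Serre and Tate (\cite[Appendix]{ST}, see also \cite{Ser70}): for $\sigma\in W_K$
with $n(\sigma)\ge0$, the polynomial $\det(1-t\sigma,H^i_\ell)$ lies in $\Z[t]$
and does not depend on $\ell$. Fontaine extended the conjecture to $\ell=p$
\cite[2.4]{Fon}. In that form it implies that the Hodge numbers of $X$ force
$q$-divisibility on each $H^i_\ell$.

The analogue in equal characteristic is known (see \cite{LZ19}). Over $K$, the
conjecture holds in the case of good reduction \cite{Del74,KM} and for $i\le1$.
Ochiai proved it for the alternating sum of the traces \cite{Och}; see
\cite{Zhe09} for coefficients and \cite{Wu} for rigid spaces. When the reduction
is bad, one eigenvalue can occur in several degrees, and the alternating sum no
longer determines its terms. T.~Saito separated the terms, for $\ell\ne p$, when
the K\"unneth projectors of $X$ are algebraic, and thus for $d\le2$ \cite{Sai}.

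In this article the terms are separated without algebraic projectors. We prove
the conjecture, with $\ell=p$, under either of two conditions on the Hodge
numbers alone (\ref{theo.hodge}). For arbitrary Hodge numbers we prove it for all
primes as soon as certain coincidences of eigenvalues are absent for a single
prime (\ref{theo.crit}). In these cases the $\ell$-adic Newton polygon lies above
the Hodge polygon (\ref{theo.newton}).

This falls short of the full conjecture, which is left open already for some
threefolds (\ref{remq.limit}). Nor do we treat the monodromy operator, so the
weight-monodromy conjecture is neither used nor proved.

The statements are collected in \S~\ref{S2}. In \S~\ref{S3} we deal with primitive
cohomology of type $(m,m)$. The argument there is global: it uses integrality at
all the closed points of a model over a finitely generated ring. Its idea is due
to Kisin and Wortmann \cite{KW}. The proofs are completed in \S~\ref{S4}. As in
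\cite{Del74} and \cite{KM}, the point is to exclude cancellation in an Euler
characteristic. Purity is not available, and it is replaced by the equality of
Betti numbers in characteristic zero, which carries information from one prime to
all the others. In \S~\ref{S5} we give variants and an application to the special
fibres of regular models.

\section{Independence and Hodge numbers}\label{S2}

\begin{ssect}\label{ss.R}
Let $R$ be the Grothendieck ring of finite-dimensional complex representations of
$W_K$ that are trivial on an open subgroup of $I_K$. It is free abelian on the
irreducible classes. An element is \emph{effective} if its coefficients are
nonnegative, and its \emph{constituents} are the irreducible classes with nonzero
coefficient. We write $E\le F$ if $F-E$ is effective. If $E\le F$ and
$\dim E=\dim F$, then $E=F$.

Let $L$ be the character $\sigma\mapsto q^{n(\sigma)}$, and put
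$[m]=1+L+\dots+L^{m-1}$ for $m\ge1$. The group $L^\Z$ acts freely on the
irreducible classes, as one sees on determinants. We call its orbits
\emph{lines}. Thus $R$ is a free $\Z[L^{\pm1}]$-module, and multiplication by
$[m]$ is injective.

A \emph{realization} is a pair $\lbd=(\ell,\iota)$, where $\ell$ is a prime,
possibly $p$, and $\iota:\Qlb\to\C$ is a field isomorphism. Let $V$ be a
continuous $\Q_\ell$-representation of $G_K$, potentially semistable if $\ell=p$.
It has a Weil--Deligne representation $\WD(V)$ over $\Qlb$ \cite{Fon}. Forgetting
the monodromy operator and applying $\iota$, we obtain a class $[V]_\lbd\in R$.
This class is additive in exact sequences and satisfies
$[V(-1)]_\lbd=L[V]_\lbd$. If $\ell\ne p$, or if $G_K$ acts on $V$ through a finite
quotient, its character is the image under $\iota$ of that of $V|W_K$.

A family $(E_\lbd)$ of elements of $R$, indexed by the realizations, is called
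\emph{independent} if it is constant.
\end{ssect}

\begin{ssect}\label{ss.known}
Fix an ample line bundle on $X$. For $0\le i\le d$, let
$P^i_\ell\subset H^i_\ell$ be the primitive cohomology. Write
$H^i_\lbd=[H^i_\ell]_\lbd$, $P^i_\lbd=[P^i_\ell]_\lbd$ and $m_i=d-i+1$. By the hard
Lefschetz theorem, every $H^j_\lbd$ is a sum of terms $L^rP^{j-2r}_\lbd$, and
\begin{equation}\label{eq.chi}
\chi_\lbd:=\sum_{j=0}^{2d}(-1)^jH^j_\lbd=\sum_{i=0}^d(-1)^i[m_i]\,P^i_\lbd .
\end{equation}
Put $h^{a,b}=\dim H^b(X,\Omega^a_X)$. The Hodge numbers of $P^i$ are the integers
$h^{a,b}-h^{a-1,b-1}$ with $a+b=i$. We shall use four known facts.

(A) The family $\chi_\lbd$ is independent. Ochiai \cite{Och} proves that its trace
at any $\sigma$ with $n(\sigma)\ge0$ is an integer that is the same for all
$\ell$, including $p$. These traces determine a class in $R$. Indeed, some power
$\Phi^N$ acts by scalars on all its constituents, so the trace at
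$\sigma\Phi^{Nk}$ is a linear combination of geometric progressions in $k\in\Z$.

(B) The families $H^0_\lbd$ and $H^1_\lbd$ are independent. For $H^1$ this is the
case of abelian varieties: see \cite[IX, 4.3]{SGA7} for $\ell\ne p$, and
\cite{CI,Noo} for $\ell=p$.

(C) The dimension of $P^i_\lbd$ does not depend on $\lbd$, by comparison with
singular cohomology.

(D) Let $v$ be the valuation on $\Qpb$ with $v(q)=1$, and let $V$ be $H^i_p$ or
$P^i_p$. The polygon whose slopes are the $v(\alpha)$, for $\alpha$ an eigenvalue
of $\Phi$ on $\WD(V)$, lies on or above the Hodge polygon of $V$ and has the same
endpoints. This expresses the potential semistability of $V$ \cite{Tsu,dJ} and the
weak admissibility of its filtered module.
\end{ssect}

\begin{defn}\label{defn.diag}
A degree $i\le d$ is \emph{diagonal} if $h^{a,b}=h^{a-1,b-1}$ whenever $a+b=i$
and $a\ne b$. We denote by $I(X)$ the set of degrees $i$ with $2\le i\le d$ that
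are not diagonal. We say that $X$ has \emph{Hodge level at most one} if
$h^{a,b}=0$ for $|a-b|\ge2$.
\end{defn}

\begin{theo}\label{theo.hodge}
Suppose that one of the following conditions holds.

\textnormal{(i)} The set $I(X)$ has at most one element.

\textnormal{(ii)} $X$ has Hodge level at most one.

\noindent Then $H^j_\lbd$ is independent for every $j$.
\end{theo}

Condition (i) holds if $h^{a,b}=0$ whenever $a\ne b$ and $a+b\ne d$, whatever the
middle cohomology may be. Consider, for instance, a fivefold with $b_3=0$ whose
$H^2$ and $H^4$ are of types $(1,1)$ and $(2,2)$. To obtain its K\"unneth
projectors one would invoke the Hodge conjecture in codimension two. Under (ii)
one would invoke the generalized Hodge conjecture. Neither is needed here.

\begin{ssect}\label{ss.T}
For $i=2m\le d$, let $A^i_\ell\subset P^i_\ell$ be the subspace such that
$A^i_\ell(m)$ is spanned by the components in $P^i_\ell(m)$ of the classes of
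cycles of codimension $m$ on $X_{\Kb}$. For $i$ odd let $A^i_\ell=0$. Put
\[
T^i_\lbd=[P^i_\ell/A^i_\ell]_\lbd,\qquad V^i_\lbd=[m_i]\,T^i_\lbd .
\]
\end{ssect}

\begin{theo}\label{theo.crit}
Suppose that, for one realization $\lbd_0$, the following conditions hold for all
$i<j$ in $I(X)$.

\textnormal{(a)} If $j-i$ is odd, then $V^i_{\lbd_0}$ and $V^j_{\lbd_0}$ have no
common constituent.

\textnormal{(b)} If $j-i$ is even, then no line contains constituents of both
$T^i_{\lbd_0}$ and $T^j_{\lbd_0}$, and $T^j_{\lbd_0}$ has no pair of constituents
$\beta$, $L^r\beta$ with $2\le r\le m_j+1$.

\noindent Then $H^j_\lbd$ is independent for every $j$.
\end{theo}

\begin{coro}\label{coro.three}
Let $d=3$. Suppose that, for one prime $\ell\ne p$, no eigenvalue of $\Phi$ on the
quotient of $H^2_\ell$ by the divisor classes is an eigenvalue of $\Phi$ on
$P^3_\ell$. Then $H^j_\lbd$ is independent for every $j$.
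\end{coro}

\begin{coro}\label{theo.newton}
Under the hypotheses of \ref{theo.hodge} or of \ref{theo.crit}, the following hold
for every $j$ and every $\ell\ne p$.

\textnormal{(i)} For $n(\sigma)\ge0$, the polynomial $\det(1-t\sigma,H^j_\ell)$ lies
in $\Z[t]$ and does not depend on $\ell$. The Swan conductor of $H^j_\ell$ does not
depend on $\ell$.

\textnormal{(ii)} The Newton polygon of $\det(1-t\Phi,H^j_\ell)$ for $v$ lies on or
above the Hodge polygon of $X$ in degree $j$, with the same endpoints.

\textnormal{(iii)} If $h^{a,j-a}=0$ for all $a<r$, then $H^j_\ell$ is $r$-integral.
\end{coro}

The conclusion of (iii) is obtained in \cite{Esn,DE} from a hypothesis on the
codimension of the support of the cohomology classes. Here the hypothesis bears
on Hodge numbers.

\section{Cohomology of diagonal type}\label{S3}

\begin{lemm}\label{lemm.alg}
The family $[A^i_\ell]_\lbd$ is independent.
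\end{lemm}

\begin{proof}
Let $i=2m$ and choose an embedding $\Kb\to\C$. For a cycle $Z$ of codimension $m$
on $X_{\Kb}$, let $c(Z)$ be the primitive component of its class in
$H^i(X(\C),\Q(m))$. Let $A$ be the $\Q$-span of the $c(Z)$. The comparison
isomorphism identifies $A\otimes\Q_\ell$ with $A^i_\ell(m)$, and $\sigma\in G_K$
acts by $c(Z)\mapsto c(\sigma Z)$. Hence $G_K$ preserves $A$, and its action on $A$
is the same for all $\ell$. This action has finite image, because $A$ is spanned by
finitely many $c(Z)$. We conclude by \ref{ss.R}.
\end{proof}

The next proposition adapts the argument of \cite{KW}.

\begin{prop}\label{prop.diag}
If $i$ is diagonal, the family $P^i_\lbd$ is independent.
\end{prop}

\begin{proof}
If $i$ is odd, then $P^i_\ell=0$. Let $i=2m$ and $b=\dim P^i_\ell$.

There is a subring $B\subset K$, smooth over $\Z$, such that $X$ and its ample
bundle come from a smooth projective morphism $f:\cX\to S=\Spec B$ with a
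relatively ample bundle. After shrinking $S$, the sheaves
$R^cf_*\Omega^a_{\cX/S}$ are locally free and commute with base change. The hard
Lefschetz theorem at the generic point gives a decomposition of lisse sheaves on
$S[1/\ell]$,
\begin{equation}\label{eq.dec}
R^if_*\Q_\ell(m)\simeq\cP_\ell\oplus R^{i-2}f_*\Q_\ell(m-1),
\end{equation}
where the pullback of $\cP_\ell$ to $\Spec K$ is $P^i_\ell(m)$. This makes sense
for $\ell=p$ too, since $p$ is invertible in $K$.

Let $s$ be a closed point of $S$, of residue characteristic $e$. For $\ell\ne e$,
let $Q_s$ be the monic characteristic polynomial of the geometric Frobenius on
$\cP_{\ell,\bar s}$. By \eqref{eq.dec} and \cite{Del74}, $Q_s$ lies in
$\Z[1/e][t]$, does not depend on $\ell$, and has all its complex roots on the unit
circle.

We claim that $Q_s\in\Z[t]$. As $S$ is smooth over $\Z$, the point $s$ lifts to a
point with values in the Witt vectors of $\kappa(s)$. Let $X'$ be the generic fibre
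of the pullback of $\cX$ to that ring. It has the same Hodge numbers as $X$. Let
$V$ be the $m$-th Tate twist of its primitive $e$-adic cohomology in degree $i$. By
the crystalline comparison theorem \cite{Tsu}, $V$ is crystalline. By \cite{KM} and
the analogue of \eqref{eq.dec} for $X'$, the linearized Frobenius of
$D_{\mathrm{cris}}(V)$ has characteristic polynomial $Q_s$. Since $i$ is diagonal,
the filtration of $D_{\mathrm{cris}}(V)$ jumps only at $0$. Weak admissibility then
forces all the slopes to be $0$. So the coefficients of $Q_s$ are $e$-adic
integers, which proves the claim.

Let $t_\ell:\pi_1(S[1/\ell])\to\Q_\ell$ be the character of $\cP_\ell$. On Frobenius
elements it takes values in the finite set $\Z\cap[-b,b]$. These elements are
dense, by the Chebotarev theorem for schemes of finite type over $\Z$
\cite[Ch.~9]{Ser12}. Therefore $t_\ell$ takes all its values in that set, and is
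locally constant. Two consequences follow. First, $t_\ell$ and $t_{\ell'}$ agree on
$\pi_1(S[1/\ell\ell'])$, because they are locally constant integer-valued functions
that agree on a dense subset. Second, $t_\ell=b$ on an open normal subgroup $U$.
The semisimplification of $\cP_\ell$ stays semisimple on $U$, so it is trivial on
$U$.

Thus $P^i_\ell(m)$ has a $G_K$-stable filtration on whose graded pieces $G_K$ acts
through a finite quotient. By \ref{ss.R}, the character of $L^{-m}P^i_\lbd$ is the
pullback of $t_\ell$ to $W_K$, also when $\ell=p$. This function is integer-valued
and does not depend on $\ell$.
\end{proof}

\begin{coro}\label{coro.red}
The family $\sum_{i\in I(X)}(-1)^iV^i_\lbd$ is independent, and $\dim T^i_\lbd$ does
not depend on $\lbd$. If $T^i_\lbd$ is independent for all $i\in I(X)$, then
$H^j_\lbd$ is independent for all $j$.
\end{coro}

\begin{proof}
For $i\notin I(X)$ the family $P^i_\lbd$ is independent, by \ref{ss.known}~(B) and
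\ref{prop.diag}. For every $i$ the family $P^i_\lbd-T^i_\lbd$ is independent, by
\ref{lemm.alg}. Now use \eqref{eq.chi}, \ref{ss.known}~(A) and (C), and the
Lefschetz decomposition.
\end{proof}

\section{Proof of \ref{theo.hodge} to \ref{theo.newton}}\label{S4}

For effective $E$ and $F$, let $\inf(E,F)$ be the largest element of $R$ that is
$\le E$ and $\le F$.

\begin{lemm}\label{lemm.cancel}
Let $(E_\lbd)$ and $(F_\lbd)$ be families of effective classes. Suppose that
$E_\lbd-F_\lbd$ is independent and that $\dim E_\lbd$ is constant. Put
$C_\lbd=\inf(E_\lbd,F_\lbd)$. Then $E_\lbd-C_\lbd$ and $F_\lbd-C_\lbd$ are
independent, and $\dim C_\lbd$ is constant. In particular, if $C_\lbd=0$ for one
$\lbd$, then $E_\lbd$ and $F_\lbd$ are independent.
\end{lemm}

\begin{proof}
The classes $E_\lbd-C_\lbd$ and $F_\lbd-C_\lbd$ are the positive and negative parts
of $E_\lbd-F_\lbd$, so they are independent. Hence
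$\dim C_\lbd=\dim E_\lbd-\dim(E_\lbd-C_\lbd)$ is constant. An effective class of
dimension $0$ is zero.
\end{proof}

\begin{lemm}\label{lemm.seg}
Let $m\ge1$, and let $T$ be an effective class with no pair of constituents
$\beta$, $L^r\beta$ such that $2\le r\le m+1$. Then there is no irreducible $\gamma$
such that $\gamma,L\gamma,\dots,L^{m+1}\gamma$ are all constituents of $[m]T$.
\end{lemm}

\begin{proof}
Suppose there is one. Then $\beta=L^{-a}\gamma$ is a constituent of $T$ for some
$a$ with $0\le a\le m-1$. The class $L^{m+1}\beta=L^{m+1-a}\gamma$ is a constituent
of $[m]T$. So $L^{m+1-c}\beta$ is a constituent of $T$ for some $c$ with
$0\le c\le m-1$. This contradicts the hypothesis, since $2\le m+1-c\le m+1$.
\end{proof}

\begin{proof}[Proof of \ref{theo.crit}]
Let $E_\lbd$ be the sum of the $V^i_\lbd$ over the even $i\in I(X)$, and $F_\lbd$
the sum over the odd ones. By \ref{coro.red}, Lemma~\ref{lemm.cancel} applies, and
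$C_{\lbd_0}=0$ by (a). So $E_\lbd$ and $F_\lbd$ are independent.

It is now enough to prove the following assertion by induction on the cardinality
of $J$. Let $J\subset I(X)$ consist of degrees of one parity, and suppose that
$G=\sum_{j\in J}V^j_\lbd$ does not depend on $\lbd$. Then $T^j_\lbd$ is independent
for every $j\in J$.

Suppose that $J$ is not empty, and let $i$ be its least element. Then
$m_i\ge m_j+2$ for all other $j\in J$. Let $\Lambda$ be the union of the lines that
contain a constituent of $T^i_{\lbd_0}$. By (b), the part of $G$ supported on
$\Lambda$ is $V^i_{\lbd_0}$.

Let $\lbd$ be any realization and $\gamma$ a constituent of $T^i_\lbd$. Since
$V^i_\lbd\le G$, the classes $\gamma,L\gamma,\dots,L^{m_i-1}\gamma$ are constituents
of $G$. Suppose that $\gamma\notin\Lambda$. By (b), the part of $G$ on the line of
$\gamma$ then comes from a single $V^j_{\lbd_0}$ with $j>i$. As $m_i\ge m_j+2$, this
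contradicts \ref{lemm.seg} applied to $T^j_{\lbd_0}$.

Therefore $V^i_\lbd$ is supported on $\Lambda$, which gives
$V^i_\lbd\le V^i_{\lbd_0}$. The dimensions are equal, so the two classes are equal.
Cancelling $[m_i]$, we get $T^i_\lbd=T^i_{\lbd_0}$. The induction hypothesis now
applies to $J-\{i\}$.
\end{proof}

\begin{proof}[Proof of \ref{theo.hodge}]
Under (i) the hypotheses of \ref{theo.crit} are empty.

Assume (ii). Every even degree is diagonal. So by \ref{prop.diag}, \eqref{eq.chi}
and \ref{ss.known}~(A), the family $\sum_{j\text{ odd}}[m_j]P^j_\lbd$ is
independent. We separate its terms by their slopes at $p$.

Fix a realization $\lbd_0=(p,\iota)$. If $\beta$ is irreducible, the eigenvalues
$\alpha$ of $\Phi$ on $\beta$ differ by roots of unity. Hence
$s(\beta)=v(\iota^{-1}\alpha)$ is well defined, and $s(L\beta)=s(\beta)+1$. This
same function $s$ will be used for all realizations. For $E\in R$, write $E_{<x}$
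and $E_{=x}$ for the parts of $E$ on which $s<x$ and $s=x$. Let $j=2c+1\le d$. By
\ref{ss.known}~(D), the slopes of $P^j_{\lbd_0}$ lie in $[c,c+1]$. So those of
$[m_j]P^j_{\lbd_0}$ lie in $[c,d-c]$.

We prove that $P^i_\lbd$ is independent by induction on the odd degree
$i=2a+1\le d$. By the induction hypothesis, the class
\[
G=\sum_{j\text{ odd},\ i\le j\le d}[m_j]\,P^j_\lbd
\]
does not depend on $\lbd$. Computing it at $\lbd_0$, we find that its slopes lie in
$[a,d-a]$, and that
\begin{equation}\label{eq.ends}
G_{<a+1}=(P^i_{\lbd_0})_{<a+1},\qquad G_{=d-a}=L^{d-i}(P^i_{\lbd_0})_{=a+1}.
\end{equation}
For any $\lbd$ we have $P^i_\lbd\le G$ and $L^{d-i}P^i_\lbd\le G$. The first
inequality shows that the slopes of $P^i_\lbd$ are at least $a$. The second shows
that they are at most $(d-a)-(d-i)=a+1$. Together with \eqref{eq.ends}, the same two
inequalities give
\[
(P^i_\lbd)_{<a+1}\le(P^i_{\lbd_0})_{<a+1},\qquad
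(P^i_\lbd)_{=a+1}\le(P^i_{\lbd_0})_{=a+1}.
\]
Adding these, we get $P^i_\lbd\le P^i_{\lbd_0}$. Equality follows from
\ref{ss.known}~(C).
\end{proof}

\begin{proof}[Proof of \ref{coro.three}]
Let $\lbd$ be a realization at the given prime. We have $I(X)\subset\{2,3\}$, so
condition (b) of \ref{theo.crit} is empty. Moreover
$V^2_\lbd=T^2_\lbd+LT^2_\lbd$ and $V^3_\lbd=P^3_\lbd$. By hypothesis, $T^2_\lbd$ and
$P^3_\lbd$ have no common constituent. By Poincar\'e duality and the Hodge index
theorem, the involution $\beta\mapsto L^3\beta^\vee$ fixes $P^3_\lbd$ and sends
$T^2_\lbd$ to $LT^2_\lbd$. So $LT^2_\lbd$ and $P^3_\lbd$ have no common constituent
either, and (a) holds.
\end{proof}

\begin{proof}[Proof of \ref{theo.newton}]
Only the independence of $H^j_\lbd$ will be used. Replacing $\iota$ by $\tau\iota$,
for an automorphism $\tau$ of $\C$, applies $\tau$ to the character of $H^j_\lbd$.
This character is therefore rational, and so are the characteristic polynomials.
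For $n(\sigma)\ge0$, each eigenvalue of $\sigma$ is a root of unity times the
$n(\sigma)$-th power of an eigenvalue of $\Phi$. It is thus an algebraic integer
\cite[0.2]{DE}. The Swan conductor depends only on the character of the wild inertia
group. This proves (i).

Assertion (ii) follows from \ref{ss.known}~(D), since the polynomial is the same at
$\ell$ and at $p$. Under the hypothesis of (iii), it shows that all the roots in
$\Qpb$ of the monic integer polynomial $\det(t-\Phi,H^j_\ell)$ have valuation at
least $r$. Their quotients by $q^r$ are then algebraic integers.
\end{proof}

\section{Variants and special fibres}\label{S5}

\begin{vari}\label{vari.parity}
Let $X$ be arbitrary. Take $E_\lbd$ and $F_\lbd$ as in the proof of
\ref{theo.crit}, and put $C_\lbd=\inf(E_\lbd,F_\lbd)$. By \ref{lemm.cancel} and
\S~\ref{S3}, the integer $c(X)=\dim C_\lbd$ does not depend on $\lbd$, and the
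effective classes
\[
\sum_{j\text{ even}}H^j_\lbd-C_\lbd,\qquad \sum_{j\text{ odd}}H^j_\lbd-C_\lbd
\]
are independent. So at most $c(X)$ eigenvalues on the even cohomology, and at most
$c(X)$ on the odd cohomology, can depend on $\ell$.

Suppose that the elements of $I(X)$ all have the same parity, as happens when $X$
has no odd cohomology. Then $c(X)=0$, and $\sum_{j>0}H^j_\lbd$ is independent. The
proof of \ref{theo.newton} applies to this sum. In particular, if $H^j(X,\cO_X)=0$
for all $j>0$, then $H^j_\ell$ is $1$-integral for all $j>0$ and all $\ell\ne p$.
\end{vari}

\begin{vari}\label{vari.ample}
Suppose that $d\ge2$ and that all the $H^j_\lbd$ are independent. Then the same
holds for every smooth ample divisor $Z\subset X$. Indeed, by the weak Lefschetz
theorem the primitive classes of $Z$ and $X$ agree in degrees $i\le d-2$, and the
remaining one is determined by \eqref{eq.chi} for $Z$. The property is also stable
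under products, by the K\"unneth formula. So the conclusions of \ref{theo.newton}
hold for all the varieties built by these two operations from those of
\ref{theo.hodge} and \ref{theo.crit}.
\end{vari}

Now let $\cX$ be a regular scheme, projective and flat over the ring of integers of
$K$, with generic fibre $X$. Let $Y$ be its special fibre, which may be singular and
nonreduced, and put $\Yb=Y\otimes\overline{\F}_q$. For $\ell\ne p$ put
\[
U^j_\ell(t)=\prod_\alpha(1-\alpha t),
\]
where $\alpha$ runs, with multiplicity, over the eigenvalues of the geometric
Frobenius on $H^j(\Yb,\Q_\ell)$ that are not divisible by $q$ as algebraic integers.

\begin{theo}\label{theo.fibre}
Under the hypotheses of \ref{theo.hodge} or of \ref{theo.crit}, the polynomial
$U^j_\ell$ lies in $\Z[t]$ and does not depend on $\ell\ne p$. If
$H^j(X,\cO_X)=0$, then $U^j_\ell=1$.
\end{theo}

The last assertion is an $\ell$-adic counterpart, for these varieties, of the
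vanishing of Witt vector cohomology proved by Berthelot, Esnault and R\"ulling
\cite{BER}. The comparison of the two fibres in the proof follows Esnault
\cite{Esn}.

\begin{proof}
Call a $\Q_\ell$-vector space with an action of $\Phi$ \emph{negligible} if all the
eigenvalues are algebraic integers divisible by $q$. This property passes to
subquotients and extensions. Let $K^\ur$ be the maximal unramified extension of $K$,
and $\cX^\ur$ the base change of $\cX$ to its ring of integers. All cohomology below
has coefficients in $\Q_\ell$. Proper base change gives an exact sequence
\begin{equation}\label{eq.loc}
H^j_{\Yb}(\cX^\ur)\to H^j(\Yb)\to H^j(X_{K^\ur})\to H^{j+1}_{\Yb}(\cX^\ur).
\end{equation}
Stratify $Y$ by smooth $\F_q$-schemes $Z$, each of pure codimension $c_Z\ge1$ in
$\cX$. By Gabber's absolute purity theorem \cite{Fuj}, the outer terms of
\eqref{eq.loc} are successive extensions of subquotients of groups
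$H^k(\overline Z)(-c_Z)$. The eigenvalues on $H^k(\overline Z)$ are algebraic
integers \cite[2.5, 5.1]{Zhe08}. So the outer terms are negligible.

The Hochschild--Serre spectral sequence gives an exact sequence
\[
0\to(H^{j-1}_\ell)_{I_K}(-1)\to H^j(X_{K^\ur})\to(H^j_\ell)^{I_K}\to0,
\]
whose first term is negligible by \cite[0.2]{DE}. Let $M$ be the space of invariants
for the action of $I_K$ on $\WD(H^j_\ell)$, an action with finite image. Then
$(H^j_\ell)^{I_K}$ is the kernel of the monodromy operator $M\to M(-1)$, and $M(-1)$
is negligible.

It follows that $H^j(\Yb)$ and $M$ have the same eigenvalues not divisible by $q$,
with the same multiplicities. The trace of $\Phi^k$ on $M$ is the average of the
character of $\WD(H^j_\ell)$ over $\Phi^kI_K$. By \ref{theo.newton}~(i), the
characteristic polynomial of $\Phi$ on $M$ is therefore rational and independent of
$\ell$, and its roots are algebraic integers. Divisibility by $q$ is preserved by
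Galois conjugation, so the first assertion follows. If $H^j(X,\cO_X)=0$, then $M$ is
negligible by \ref{theo.newton}~(iii).
\end{proof}

\begin{remq}\label{remq.limit}
(i) The method does not remove the hypothesis of \ref{coro.three}. For any two
effective classes $\beta$ and $\gamma$ of the same dimension, the pairs
$(T^2,T^3)=(\beta,(1+L)\beta)$ and $(\gamma,(1+L)\gamma)$ give the same Euler
characteristic and the same Betti numbers.

(ii) The Artin conductor of $H^j_\ell$, and the local factor defined in \cite{Ser70}
by means of $(H^j_\ell)^{I_K}$, also involve the monodromy operator. Their
independence of $\ell$ is not proved here.
\end{remq}

\end{document}
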